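\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rem}{\mathrm{rem}}
\newcommand{\F}{\mathcal{F}}

\title{A Short Proof of the Hardness of Hypergraph Edge Modification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a family $\F$ of $k$-uniform hypergraphs, let $\rem_\F(G)$ be the least number of edge deletions that leave $G$ with no copy of a member of $\F$. Gishboliner, Levanzov and Shapira proved that if $\F$ is finite and has no $k$-partite member, then for every $\delta>0$ it is NP-hard to estimate $\rem_\F(G)$ to within $|V(G)|^{k-\delta}$.

We give a short, self-contained proof of their theorem. It consists of one reduction from Vertex Cover, with no case analysis on the forbidden hypergraphs. The structural fact behind it is that a minimal non-$k$-partite hypergraph cannot be disconnected by removing the vertices of an edge.
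\end{abstract}

\section{Introduction}

An edge-deletion problem asks how many edges must be removed from an input graph in order to reach a prescribed property. We consider properties of $k$-uniform hypergraphs ({\em $k$-graphs}), $k\geq 2$, which are defined by a non-empty family $\F$ of forbidden subgraphs. Call a $k$-graph {\em $\F$-free} if none of its subgraphs is isomorphic to a member of $\F$, and write $\rem_\F(G)$ for the smallest size of a set $R\subseteq E(G)$ such that $G-R$ is $\F$-free.

Yannakakis \cite{Yannakakis} asked for hardness results that apply to whole classes of such problems. For graphs, Alon, Shapira and Sudakov \cite{ASS} showed that if $\F$ has no bipartite member, then it is NP-hard even to estimate $\rem_\F$ to within $N^{2-\delta}$ on $N$-vertex inputs. Ailon and Alon \cite{AA} conjectured an analogue for hypergraphs. Say that a $k$-graph is {\em $k$-partite} if its vertices can be colored with $k$ colors so that every edge receives all of them. Gishboliner, Levanzov and Shapira confirmed the conjecture for finite families.

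\begin{theorem}[\cite{GLS}]\label{thm:main}
Fix $k\geq 2$, $\delta>0$ and a finite non-empty family $\F$ of $k$-graphs, none of which is $k$-partite. Given an $N$-vertex $k$-graph $G$, it is NP-hard to approximate $\rem_\F(G)$ with additive error at most $N^{k-\delta}$.
\end{theorem}

Most of the proof in \cite{GLS} is devoted to an exact, partite version of the problem for a single non-$k$-partite $k$-graph $L$, and this takes five steps. The triangle is handled by a reduction from 3-SAT with two clause gadgets. Two more reductions pass from the triangle to cycles and to complete $s$-graphs on $s+1$ vertices. A fourth reduction, analyzed probabilistically, lifts hardness from a projection of $L$ to $L$ itself. Lastly, the perfection of chordal graphs is used to show that $L$ has a projection of one of these two kinds.

In this paper we replace the five steps by one explicit construction, which is the same for every $L$. The resulting proof of Theorem \ref{thm:main} quotes only one result, namely Karp's theorem \cite{Karp} that it is NP-hard to compute the minimum size $\tau(\Gamma)$ of a vertex cover of a graph $\Gamma$.

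Subsequent work has taken other directions. Gishboliner and Honest \cite{GH} proved that computing $\rem_{\{F\}}$ exactly is NP-hard for every graph $F$ containing a cycle. They also reduce from Vertex Cover, as did Alon and Stav \cite{AS} when $F$ is a cycle. Additive inapproximability of generalized Tur\'an problems is studied in \cite{CHLMX,GLS2}. All of these results concern graphs.

\subsection{Overview of the proof}

Suppose first that $L$ is a triangle, and let $\Gamma$ be a graph on $[n]$ with $m$ edges. Take two vertices $u,u'$ for each $u\in[n]$ and one vertex for each edge of $\Gamma$. For each edge $\gamma=uv$ with $u<v$, add the chain of triangles
\[
uu'\gamma,\qquad uv'\gamma,\qquad vv'\gamma .
\]
No other triangles are created. If $uu'$ or $vv'$ has been deleted, then one more deletion destroys the whole chain, and otherwise two are needed. So destroying all triangles costs $m+\tau(\Gamma)$.

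For a general $L$, we choose three edges $a_1,a_2,a_3$ to act as the sides of the triangle, and glue copies of $L$ along them in the same pattern. The danger is that pieces of different copies combine into a new copy which survives the deletions. We rule this out by choosing $a_1,a_2,a_3$ inside a {\em minimal} non-$k$-partite subgraph of $L$. No edge separates such a subgraph, and for this reason any three of its edges will do. To finish, we take $L$ to be the core of a suitable member of $\F$, and blow up the construction to absorb the additive error.

Several of these ingredients are borrowed. The last step (the core, the blowup, a random transversal and a theorem of Erd\H{o}s \cite{Erdos}) follows \cite{GLS}. The way we glue copies comes from database theory, where the partite problem is known as the {\em resilience} of a self-join-free query. Freire, Gatterbauer, Immerman and Meliou \cite{FGIM1} used such a gluing to transfer hardness from the triangle to every query with a {\em triad}, that is, three edges any two of which are joined by a path avoiding the vertices of the third. The chain of three triangles is one of the {\em independent join paths} of \cite{FGIM2} (see also \cite{MG}), and the count $m+\tau(\Gamma)$ is Poljak's subdivision argument \cite{Poljak}. Lemma \ref{lem:connected} is the hypergraph form of Dirac's observation \cite{Dirac} that a color-critical graph has no clique cutset. What we add is that this observation supplies a triad in every non-$k$-partite $k$-graph, and that the whole reduction can then be written down and checked at once.

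\subsection{Paper organization}

Section \ref{sec:main} presents the construction and derives Theorem \ref{thm:main}. The vertex-cover count is carried out in Section \ref{sec:count}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

A {\em homomorphism} from a $k$-graph $G$ to a $k$-graph $G'$ is a map $V(G)\to V(G')$ under which the image of every edge is an edge. We write $G\to G'$ if there is one. The {\em blowup} $G(b)$ has vertex set $V(G)\times[b]$, and above each edge $\{w_1,\dots,w_k\}$ of $G$ it has the $b^k$ edges $\{(w_1,y_1),\dots,(w_k,y_k)\}$ with $y_1,\dots,y_k\in[b]$. Note that if $F\to G$, then $G(|V(F)|)$ contains a copy of $F$.

Section \ref{subsec:key} deals with an arbitrary non-$k$-partite $k$-graph $L$. The family $\F$ enters only in Section \ref{subsec:together}, where we choose $L$.

\subsection{The Construction and Three Key Lemmas}\label{subsec:key}

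Let $U\subseteq V(L)$ be an inclusion-minimal set for which the induced subgraph $L[U]$ is not $k$-partite. Every $k$-graph with at most two edges is $k$-partite, so we may fix three distinct edges $a_1,a_2,a_3$ of $L[U]$. The first lemma says that no edge separates $L[U]$.

\begin{lemma}\label{lem:connected}
Let $a$ be an edge of $L[U]$. If a function on $U\setminus a$ is constant on $e\setminus a$ for every edge $e$ of $L[U]$, then it is constant.
\end{lemma}

\begin{proof}
Otherwise, split $U\setminus a$ into a non-empty level set $X$ of the function and its non-empty complement $Y$. Every edge of $L[U]$ lies in $a\cup X$ or in $a\cup Y$. By the minimality of $U$, both $L[a\cup X]$ and $L[a\cup Y]$ are $k$-partite. Each of the two colorings uses every color once on $a$, so after renaming colors they agree on $a$. Together they show that $L[U]$ is $k$-partite, a contradiction.
\end{proof}

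Let $\Gamma$ be a graph on $[n]$ with $m\geq 2$ edges and no isolated vertices, and put $t=m+\tau(\Gamma)$. By a {\em triple} we mean an element of $[n]\times[n]\times E(\Gamma)$. Consider the set of $3m$ triples
\[
S=\{(u,v,\gamma)\;:\;u\in\gamma,\ \ v\in\gamma,\ \ u\leq v\}.
\]
For a vertex $x$ of $L$ and a triple $p=(p_1,p_2,p_3)$, let $x^p$ consist of $x$ and three {\em labels}:
\[
x^p=(x;\lambda_1,\lambda_2,\lambda_3),\qquad\text{where}\quad
\lambda_i=\begin{cases} p_i & \text{if } x\notin a_i,\\ \ast & \text{if } x\in a_i.\end{cases}
\]
Let $L^p$ be the copy of $L$ with vertices $x^p$ for $x\in V(L)$ and edges $e^p=\{x^p:x\in e\}$ for $e\in E(L)$. Our construction is
\[
H=\bigcup_{p\in S}L^p .
\]
Forgetting the labels is a homomorphism $\pi:H\to L$, and $\pi(e^p)=e$. Since all edges have size $k$, an edge $e$ of $L$ has a vertex outside $a_i$ exactly when $e\neq a_i$. Hence, for all triples $p,q$,
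\begin{equation}\label{eq:share}
e^p=e^q\quad\Longleftrightarrow\quad p_i=q_i\ \text{ for every $i$ with } e\neq a_i .
\end{equation}

The second lemma shows that, as far as $U$ is concerned, the gluing creates no new copies of $L$ that respect $\pi$.

\begin{lemma}\label{lem:rigid}
If $\psi:L\to H$ is a homomorphism with $\pi\circ\psi=\mathrm{id}$, then there is $q\in S$ such that $\psi(x)=x^q$ for all $x\in U$.
\end{lemma}

\begin{proof}
For each edge $e$ of $L$, the set $\psi(e)$ is an edge of $H$ which $\pi$ maps to $e$, so $\psi(e)=e^p$ for some $p\in S$. Thus the $i$th label of $\psi(x)$ is the same for all $x\in e\setminus a_i$. By Lemma \ref{lem:connected}, this label takes a single value $q_i$ on all of $U\setminus a_i$. So the triple $q=(q_1,q_2,q_3)$ satisfies $\psi(x)=x^q$ for all $x\in U$.

For each $i$ we now have $a_i^q=\psi(a_i)=a_i^p$ for some $p\in S$. By \eqref{eq:share}, the triple $q$ agrees with this $p$ outside coordinate $i$. Taking $i=1,2,3$ gives $q_2\in q_3$, $q_1\in q_3$ and $q_1\leq q_2$, respectively. Hence $q\in S$.
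\end{proof}

The third lemma is the count that we saw for triangles. Its proof appears in Section \ref{sec:count}.

\begin{lemma}\label{lem:count}
The following hold.
\begin{enumerate}
\item Some set $D\subseteq E(H)$ of size at most $t$ contains one of $a_1^p,a_2^p,a_3^p$ for every $p\in S$.
\item If $D\subseteq E(H)$ contains an edge of $L^p$ for every $p\in S$, then $|D|\geq t$.
\end{enumerate}
\end{lemma}

\subsection{Putting the Lemmas Together}\label{subsec:together}

We need two standard facts, and we prove both. The first selects $L$, as the core of a member of $\F$ which is minimal in the homomorphism order. This is the only place where we use the finiteness of $\F$.

\begin{lemma}\label{lem:core}
There are $F\in\F$ and a non-$k$-partite $k$-graph $L$ with $F\to L$ which have the following property. If $\pi:H'\to L$ is a homomorphism and $F'\to H'$ for some $F'\in\F$, then there is a homomorphism $\psi:L\to H'$ with $\pi\circ\psi=\mathrm{id}$.
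\end{lemma}

\begin{proof}
Since $\F$ is finite and $\to$ is transitive, we can choose $F\in\F$ such that every $F'\in\F$ with $F'\to F$ satisfies $F\to F'$. Let $L$ have the fewest vertices subject to $F\to L\to F$. Then $L$ is not $k$-partite, because $F$ is not. Every homomorphism $L\to L$ permutes $V(L)$, as otherwise its image would be a smaller choice for $L$.

Given $\pi$ and $F'$ as in the statement, we have $F'\to H'\to L\to F$, and so $F\to F'$. Composing $L\to F\to F'\to H'$ gives a homomorphism $\varphi:L\to H'$. If $r$ is the order of the permutation $\pi\circ\varphi$, then $\psi=\varphi\circ(\pi\circ\varphi)^{r-1}$ is as required.
\end{proof}

The second fact is a form of Erd\H{o}s's theorem \cite{Erdos} that dense sets contain boxes.

\begin{lemma}\label{lem:box}
Let $A\subseteq[b]^\ell$ have size at least $\alpha b^\ell$, where $\alpha>0$. If $b\geq \ell f^2\alpha^{-f^\ell}$ for a positive integer $f$, then $A$ contains a product $B_1\times\dots\times B_\ell$ of sets of size $f$.
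\end{lemma}

\begin{proof}
Choose $y_{i,j}\in[b]$ uniformly and independently, for $i\in[\ell]$ and $j\in[f]$. For $0\leq i\leq \ell$, let $\mathcal{E}_i$ be the event that $(y_{1,j_1},\dots,y_{i,j_i},y_{i+1,1},\dots,y_{\ell,1})\in A$ for all $j_1,\dots,j_i\in[f]$. Once all variables other than $y_{i,1},\dots,y_{i,f}$ are fixed, $\mathcal{E}_{i-1}$ says that $y_{i,1}$ lies in a certain set, and $\mathcal{E}_i$ says that all of $y_{i,1},\dots,y_{i,f}$ lie in that set. So $\mathbb{P}[\mathcal{E}_i]\geq\mathbb{P}[\mathcal{E}_{i-1}]^f$ by Jensen's inequality, and $\mathbb{P}[\mathcal{E}_\ell]\geq\alpha^{f^\ell}$. The probability that one of the sets $B_i=\{y_{i,1},\dots,y_{i,f}\}$ has fewer than $f$ elements is at most $\ell\binom f2/b<\alpha^{f^\ell}$. Hence some outcome gives the desired product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $F$ and $L$ from Lemma \ref{lem:core}, and write $f=|V(F)|$ and $V(L)=[\ell]$. Let $\Gamma$ be an instance of Vertex Cover. We may assume that it has $m\geq2$ edges and no isolated vertices. Let $H$ and $t=m+\tau(\Gamma)\leq 2m$ be as in Section \ref{subsec:key}. Put $b=m^c$, where the integer $c=c(\F,\delta)$ is so large that for all $m\geq 2$,
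\begin{equation}\label{eq:b}
b\geq \ell f^2(12m^2)^{f^\ell}\qquad\text{and}\qquad b^\delta\geq 4(3\ell m)^k .
\end{equation}
The blowup $G=H(b)$ can be built from $\Gamma$ in polynomial time. We will show that
\begin{equation}\label{eq:main}
\left(t-\tfrac12\right)b^k<\rem_\F(G)\leq t\,b^k .
\end{equation}

For the upper bound, take $D$ from Item 1 of Lemma \ref{lem:count}, and delete the at most $tb^k$ edges of $G$ lying above $D$. If a copy of some $F'\in\F$ remains, then $F'\to H-D$. Lemma \ref{lem:core} then gives $\psi:L\to H-D$ with $\pi\circ\psi=\mathrm{id}$. By Lemma \ref{lem:rigid}, there is $q\in S$ such that $a_i^q=\psi(a_i)\notin D$ for $i=1,2,3$. This contradicts the choice of $D$.

For the lower bound, let $R\subseteq E(G)$ have size at most $(t-\frac12)b^k$. Choose $z:V(H)\to[b]$ uniformly at random, and let $D_z$ be the set of edges $h$ of $H$ with $\{(w,z(w)):w\in h\}\in R$. Then $\mathbb{E}|D_z|=|R|/b^k\leq t-\frac12$, so Markov's inequality gives
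\[
\mathbb{P}\big[\,|D_z|<t\,\big]\geq\frac1{2t}\geq\frac1{4m}.
\]
Whenever $|D_z|<t$, one of the $3m$ copies $L^p$ has no edge in $D_z$, by Item 2 of Lemma \ref{lem:count}. So we can fix $p\in S$ such that $L^p$ has no edge in $D_z$ with probability at least $1/(12m^2)$. This event depends only on the tuple $(z(x^p))_{x\in[\ell]}$, which is uniform in $[b]^\ell$. By \eqref{eq:b} and Lemma \ref{lem:box}, the tuples for which it holds include a product $B_1\times\dots\times B_\ell$ of sets of size $f$. The sets $\{x^p\}\times B_x$, $x\in[\ell]$, are then the parts of a copy of $L(f)$ in $G-R$. As $F\to L$, it follows that $G-R$ contains a copy of $F$. This proves \eqref{eq:main}.

Finally, $N=|V(G)|$ satisfies $b\leq N\leq 3\ell mb$, so $N^{k-\delta}\leq(3\ell m)^kb^{k-\delta}\leq b^k/4$ by \eqref{eq:b}. If $Y$ is within $N^{k-\delta}$ of $\rem_\F(G)$, then \eqref{eq:main} gives $t-\frac34<Y/b^k\leq t+\frac14$. Therefore
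\[
\tau(\Gamma)=\left\lceil Y/b^k-\tfrac14\right\rceil-m ,
\]
and so finding such a $Y$ is NP-hard.
\end{proof}

\section{Proof of Lemma \ref{lem:count}}\label{sec:count}

By \eqref{eq:share}, the edge $d_u:=a_3^{(u,u,\gamma)}$ does not depend on $\gamma$, and $d_1,\dots,d_n$ are distinct edges of $H$. An edge $\gamma=uv$ of $\Gamma$ with $u<v$ contributes three triples to $S$, which we denote by
\[
p=(u,u,\gamma),\qquad q=(u,v,\gamma),\qquad r=(v,v,\gamma).
\]
Again by \eqref{eq:share}, the corresponding copies of $L$ form a chain from $d_u$ to $d_v$:
\[
d_u=a_3^p,\qquad a_2^p=a_2^q,\qquad a_1^q=a_1^r,\qquad a_3^r=d_v .
\]

For Item 1, let $C$ be a minimum vertex cover of $\Gamma$, and start with the edges $d_w$, $w\in C$. For each $\gamma=uv$ as above, add $a_1^q=a_1^r$ if $u\in C$. Otherwise $v\in C$, and we add $a_2^p=a_2^q$. The resulting set has size at most $\tau(\Gamma)+m$ and has the required property.

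For Item 2, let $E_\gamma$ be the set of edges of $L^p\cup L^q\cup L^r$ other than $d_1,\dots,d_n$. These sets are pairwise disjoint for different $\gamma$. Indeed, by \eqref{eq:share}, an edge $e^s$ with $s\in S$ determines $s_3$ if $e\neq a_3$. If $e=a_3$ and $e^s$ is not one of the $d_w$, then it determines the two distinct vertices $s_1,s_2$, and so again $s_3=s_1s_2$.

The copy $L^q$ contains none of the edges $d_w$, so $|D\cap E_\gamma|\geq1$ for every $\gamma$. The only $d_w$ in $L^p$ is $d_u$, and the only one in $L^r$ is $d_v$. Moreover, $L^p$ and $L^r$ are edge-disjoint by \eqref{eq:share}, as $p$ and $r$ differ in two coordinates. Hence $|D\cap E_\gamma|\geq2$ whenever $d_u,d_v\notin D$. Let $C=\{w:d_w\in D\}$, and let $j$ be the number of edges of $\Gamma$ disjoint from $C$. Adding to $C$ one endpoint of each of these edges gives a vertex cover, so
\[
|D|\geq |C|+m+j\geq m+\tau(\Gamma)=t .
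\]
This proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{AA} N.~Ailon and N.~Alon, Hardness of fully dense problems, {\em Inform. and Comput.} 205 (2007), 1117--1129.

\bibitem{ASS} N.~Alon, A.~Shapira and B.~Sudakov, Additive approximation for edge-deletion problems, {\em Ann. of Math.} 170 (2009), 371--411.

\bibitem{AS} N.~Alon and U.~Stav, Hardness of edge-modification problems, {\em Theoret. Comput. Sci.} 410 (2009), 4920--4927.

\bibitem{CHLMX} Y.~Chen, J.~He, X.~Li, J.~Ma and T.~Xie, NP-hardness of additive approximation for generalized Tur\'an problems, arXiv:2610.16358, 2026.

\bibitem{Dirac} G.~A.~Dirac, The structure of $k$-chromatic graphs, {\em Fund. Math.} 40 (1953), 42--55.

\bibitem{Erdos} P.~Erd\H{o}s, On extremal problems of graphs and generalized graphs, {\em Israel J. Math.} 2 (1964), 183--190.

\bibitem{FGIM1} C.~Freire, W.~Gatterbauer, N.~Immerman and A.~Meliou, A characterization of the complexity of resilience and responsibility for self-join-free conjunctive queries, arXiv:1507.00674, 2015.

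\bibitem{FGIM2} C.~Freire, W.~Gatterbauer, N.~Immerman and A.~Meliou, New results for the complexity of resilience for binary conjunctive queries with self-joins, arXiv:1907.01129, 2019.

\bibitem{GH} L.~Gishboliner and E.~Honest, NP-hardness of the $H$-free edge-deletion problem, arXiv:2609.09715, 2026.

\bibitem{GLS} L.~Gishboliner, Y.~Levanzov and A.~Shapira, Hardness of hypergraph edge modification problems, arXiv:2502.06045, 2025.

\bibitem{GLS2} L.~Gishboliner, Y.~Levanzov and A.~Shapira, NP-hardness of generalized-Tur\'an graph modification problems, arXiv:2610.30654, 2026.

\bibitem{Karp} R.~M.~Karp, Reducibility among combinatorial problems, in {\em Complexity of Computer Computations}, Plenum, 1972, 85--103.

\bibitem{MG} N.~Makhija and W.~Gatterbauer, A unified approach for resilience and causal responsibility with integer linear programming (ILP) and LP relaxations, arXiv:2212.08898, 2022.

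\bibitem{Poljak} S.~Poljak, A note on stable sets and colorings of graphs, {\em Comment. Math. Univ. Carolinae} 15 (1974), 307--309.

\bibitem{Yannakakis} M.~Yannakakis, Edge-deletion problems, {\em SIAM J. Comput.} 10 (1981), 297--309.

\end{thebibliography}

\end{document}
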